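# A short proof that Gaussian rings have finitistic weak dimension at most two

Claude

*Autonomous unpublished manuscript*

**Abstract.** X. Zhang recently proved that a module of finite flat dimension over a commutative Gaussian ring has flat dimension at most two. We give a short proof using only the definition of a Gaussian ring and textbook algebra. The main step applies the vanishing of $\operatorname{Tor}_4(M,M)$ to the tensor square of one element of a second syzygy of $M$. The Bazzoni–Glaz conjecture, first proved by Donadze and Thomas, follows in a few lines.

## 1. Introduction

Rings are commutative with identity, and modules need not be finitely generated. The *content* $c(f)$ of a polynomial $f$ is the ideal generated by its coefficients. A ring $R$ is *Gaussian* if $c(fg)=c(f)c(g)$ for all $f,g\in R[X]$. Clearing denominators shows that localizations of Gaussian rings are Gaussian.

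**Theorem** (Zhang [Z, Theorem 1.1]). *Let $R$ be a Gaussian ring. Every $R$-module of finite flat dimension has flat dimension at most two. The bound is attained by a local Gaussian total ring of quotients.*

**Previous work.** The structure of local Gaussian rings is due to Tsang [T] and to Bazzoni and Glaz [BG]. Couchot proved the bound for arithmetical rings, where he also showed that it is sharp [C1], and later for fqf-rings [C2]. Donadze and Thomas [DT] proved the conjecture of [BG] that a Gaussian ring has weak global dimension $0$, $1$ or $\infty$. In the remark after their Theorem 4.5, they also noted the bound for local Gaussian rings whose maximal ideal is nil but not nilpotent.

To our knowledge, [Z] contains the only earlier proof of the full theorem. For a local ring $(A,\mathfrak m)$ with nilradical $N$, it first settles the zero-dimensional ring $A_N$, using lemmas of [DT] and the theory of perfect rings. It then studies $\ker(A\to A_N)$ with a change-of-rings spectral sequence over $A/N$. It continues with two successive localizations, a result of [DT] on the flatness of $\mathfrak m^2$, and a factorization argument, and ends by analysing a direct system of cyclic modules.

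**What is new.** Our contribution is the proof. Its new ingredient is Lemma 3: if $\operatorname{fd}M\le3$, an element $l$ of a second syzygy $L$ whose coordinates lie in a square-zero ideal satisfies $l\otimes l=0$, and therefore $l\in\mathfrak mL$. This lets us divide a class in $\operatorname{Tor}_3$ by some $x\in\mathfrak m$ (Lemma 4). On the other hand, a class killed by a power of $x$ is already killed by $x$ (Lemma 5). After one localization, these two facts force every class to vanish.

The nilradical and the kernel of $A\to A_N$ play no role. There is no separate zero-dimensional theorem, no spectral sequence, and no flatness result for $\mathfrak m$ or $\mathfrak m^2$. We assume no result about Gaussian rings from the literature.

**Credit.** Lemmas 1 and 2 are known, and we include their short proofs. Factoring a map through $A/(0:\lambda)$, as in Lemma 5, is a device from [DT] that is also used in [Z]. Localizing at the annihilator of a Tor class, and then trying to divide the class, is an idea from [Z]. The injectivity of $L\otimes L\to L\otimes F$ in Lemma 3 is standard dimension shifting; it is used for a different purpose in [LMS, §2].

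## 2. Preliminaries

In Sections 2 and 3, $(A,\mathfrak m,k)$ is a local Gaussian ring, and
$$D=\{a\in A: a^2=0\}.$$

**Lemma 1** ([T], [BG]).

(a) *$D$ is an ideal, $D^2=0$, and the ideals containing $D$ are totally ordered by inclusion.*

(b) *If $a\notin D$, then $(0:a)\subseteq D$ and $aA+D=aA+(0:a)$.*

*Proof.* Let $a,b\in A$ and $I=(a,b)$. We first show that $I^2=(a^2)$ or $I^2=(b^2)$. Taking contents in $(aX+b)(aX-b)$ gives $I^2=(a^2,b^2)$, so $ab=ra^2+sb^2$ for some $r,s\in A$. If $s$ is a unit, the identity
$$(aX-b)(saX+sb-a)=a^2(sX^2-X+r)$$
gives $I^2=(a^2)$. The case where $r$ is a unit is symmetric. Otherwise $ab\in\mathfrak mI^2$. The product $(aX+b)(bX+a)$ gives $I^2=(ab,\,a^2+b^2)$, so $\dim_k I^2/\mathfrak mI^2\le1$. By Nakayama's lemma, one of $a^2,b^2$ generates $I^2$.

Suppose that $I^2=(a^2)$. Choose $q$ with $ab=qa^2$ and put $d=b-qa$. Then $ad=0$, and $d^2=ta^2$ for some $t$. Hence $(aX+d)(dX-ta)=0$, and taking contents gives $d^2=0$. Thus
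$$b=qa+d,\qquad ad=d^2=0.\tag{1}$$

If $a,b\in D$, then $I^2=0$, so $D$ is an ideal with $D^2=0$. By (1), any two principal ideals of $A/D$ are comparable, and hence so are any two ideals. This proves (a).

If $ab=0$, we may take $q=0$ in (1), after interchanging $a$ and $b$ if necessary. So one of $a,b$ lies in $D$. If $a\notin D$ and $b\in D$, then $I^2=(a^2)$, and (1) gives $b\in aA+(0:a)$. This proves (b). ∎

Fix an $A$-module $M$ with $\operatorname{fd}M\le3$ and an exact sequence
$$0\to L\to F\to F'\to M\to0$$
with $F$ and $F'$ free. Put
$$T(Y)=\operatorname{Tor}_3^A(Y,M)\cong\operatorname{Tor}_1^A(Y,L).$$
The functor $T$ is $A$-linear and commutes with direct limits. It is left exact because $\operatorname{Tor}_4^A(-,M)=0$. In particular, *$T$ vanishes on submodules of free modules*. For an ideal $J$ we identify, naturally in $J$,
$$T(A/J)=\ker(J\otimes L\to L).\tag{2}$$

For $a\in A$ put
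$$J_a=aA+D,\qquad C_a=A/J_a,\qquad H_a=T(C_a).$$
These depend only on $a$ modulo $D$. We write $Y[u]$ for the kernel of multiplication by $u$ on a module $Y$.

**Lemma 2** (cf. [DT, Lemmas 3.3, 3.4 and the proof of 4.2]).

(a) *If $H_a=0$ for all $a\in A$, then $T=0$.*

(b) *$T(A/D)=0$. That is, $H_a=0$ for $a\in D$.*

(c) *If $uv\notin D$, the map $C_u\to C_{uv}$ given by multiplication by $v$ induces an isomorphism $H_u\cong H_{uv}[u]$.*

*Proof.* (a) By Lemma 1(a), each ideal containing $D$ is a directed union of ideals $J_a$. So $T$ vanishes on cyclic $A/D$-modules. By extensions and direct limits, it vanishes on all $A/D$-modules. Every $A$-module $Y$ is an extension of the $A/D$-modules $Y/DY$ and $DY$.

(b) Let $\xi=\sum_{i=1}^n d_i\otimes l_i$ lie in $\ker(D\otimes L\to L)$. If some $a\notin D$ kills every $d_i$, then $d_i\in(0:a)\subseteq D$. By (2), $\xi$ then comes from $T(A/(0:a))\cong T(aA)=0$. If there is no such $a$, the map $r\mapsto(rd_1,\dots,rd_n)$ embeds $A/D$ in $A^n$, so $T(A/D)=0$. In both cases $\xi=0$.

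(c) Work in $B=A/D$. Since $v\notin(0:_Bu)$, Lemma 1(a) gives $(0:_Bu)\subseteq vB$. Hence $(uvB:_Bu)=vB+(0:_Bu)=vB$. By symmetry, $(uvB:_Bv)=uB$. Therefore
$$0\to C_u\xrightarrow{\ v\ }C_{uv}\xrightarrow{\ u\ }C_{uv}$$
is exact. Apply $T$. ∎

## 3. Divisibility and torsion

**Lemma 3.** $L\cap DF\subseteq\mathfrak mL$.

*Proof.* The kernel of $L\otimes L\to L\otimes F$ is
$$\operatorname{Tor}_1^A(L,F/L)\cong\operatorname{Tor}_2^A(L,M)\cong\operatorname{Tor}_4^A(M,M)=0.$$
Let $l=\sum d_ie_i\in L$, with $d_i\in D$ and $e_i\in F$. The image of $l\otimes l$ in $L\otimes F$ is $\sum d_il\otimes e_i$, which is zero because $d_il\in D^2F=0$. Hence $l\otimes l=0$ in $L\otimes L$. The class $\bar l$ of $l$ in the $k$-vector space $L/\mathfrak mL$ then satisfies $\bar l\otimes\bar l=0$, so $\bar l=0$. ∎

**Lemma 4.** *Let $b\in\mathfrak m$ with $b^2\notin D$, and let $\xi\in H_b$. There is $x\in\mathfrak m$ with $b\in J_x$ such that $\xi$ lies in the image of the map $H_{bx}\to H_b$ induced by the projection $C_{bx}\to C_b$.*

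*Proof.* By Lemma 1(b), $J_b=bA+(0:b)$. By (2) we may therefore write
$$\xi=b\otimes l+\sum d_i\otimes l_i,\qquad d_i\in(0:b)\subseteq D,\qquad bl+\sum d_il_i=0,$$
with $l,l_i\in L$. Multiplying the last equation by $b$ gives $b^2l=0$. So the coordinates of $l$ in $F$ lie in $(0:b^2)\subseteq D$, and Lemma 3 gives $l\in\mathfrak mL$.

Write $l$ as a finite combination of elements of $L$ with coefficients in $\mathfrak m$. By Lemma 1(a), there is $x\in\mathfrak m$ such that $J_x$ contains $b$ and all these coefficients. Then $l\in xl'+DL$ for some $l'\in L$. Consequently $\xi$ is the sum of $bx\otimes l'$ and of tensors whose first factors lie in $D$. Thus $\xi$ is the image of some $\eta\in J_{bx}\otimes L$. The elements $\eta$ and $\xi$ have the same image in $L$, namely $0$, so $\eta\in H_{bx}$. ∎

**Lemma 5.** *Let $x\in A$ and $c\in J_{x^2}\setminus D$. Every element of $H_c$ that is killed by a power of $x$ is killed by $x$.*

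*Proof.* By induction on the exponent, it suffices to show that $x$ kills $H_c[x^2]$. This module is isomorphic to $H_{x^2}$ by Lemma 2(c). Note that $x^2\notin D$, since $c\notin D$.

Suppose first that some $\lambda\in A$ satisfies $x^2\lambda=0$ and $x\lambda\ne0$. Then $\lambda\in D$ by Lemma 1(b). So $(0:\lambda)$ contains $D$ and $x^2$ but not $x$, and Lemma 1(a) gives
$$J_{x^2}\subseteq(0:\lambda)\subseteq J_x.$$
Since $xJ_x\subseteq J_{x^2}$, multiplication by $x$ on $C_{x^2}$ factors through $A/(0:\lambda)\cong\lambda A$. As $T(\lambda A)=0$, we get $xH_{x^2}=0$.

Otherwise $(0:x^2)=(0:x)$, and hence $(0:x^4)=(0:x)$. By Lemma 1(b),
$$(x^4A:x^2)=x^2A+(0:x^2)=J_{x^2},$$
so multiplication by $x^2$ embeds $C_{x^2}$ in $A/x^4A$. Hence $H_{x^2}$ embeds in
$$\operatorname{Tor}_3^A(A/x^4A,M)\cong\operatorname{Tor}_1^A((0:x^4),M)=\operatorname{Tor}_1^A((0:x),M),$$
which is killed by $x$. ∎

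## 4. Proof of the theorem

### The bound

A module of finite flat dimension $n\ge3$ has an $(n-3)$rd syzygy of flat dimension exactly $3$. So it suffices to show that $\operatorname{fd}M\le3$ implies $\operatorname{Tor}_3(-,M)=0$. This can be checked at maximal ideals, so we are in the setting of Sections 2 and 3. If $T\neq0$, Lemma 2(a) provides $b\in A$ and $0\ne\xi\in H_b$. We derive a contradiction.

*Step 1: we may assume that*
$$\text{every element of }\mathfrak m\text{ has a power that kills }\xi.\tag{3}$$

Let $\mathfrak p$ be a prime minimal over $\operatorname{Ann}\xi$. The ring $A_{\mathfrak p}$ is local Gaussian, and $\operatorname{fd}M_{\mathfrak p}\le3$. The ideal of square-zero elements of $A_{\mathfrak p}$ is $D_{\mathfrak p}$, because $sa^2=0$ implies $sa\in D$. So the formation of $H_b$ commutes with localization at $\mathfrak p$. The annihilator of $\xi/1$ is $(\operatorname{Ann}\xi)_{\mathfrak p}$, a proper ideal with radical $\mathfrak pA_{\mathfrak p}$. Replace $A,M,b,\xi$ by their localizations.

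Since $H_b\ne0$, we have $b\in\mathfrak m$, and $b\notin D$ by Lemma 2(b).

*Step 2: we may also assume that $b^2\notin D$.*

First, some $u\in\mathfrak m$ satisfies $u^2\notin D$. Otherwise Lemma 1(a) gives $\mathfrak m^2\subseteq D$, so $\mathfrak m/D$ is a $k$-vector space whose subspaces are totally ordered. It is then one-dimensional and spanned by $b$. This gives $C_b=k\cong\mathfrak m/D\subseteq A/D$, and so $H_b=0$ by Lemma 2(b), a contradiction.

Now suppose that $b^2\in D$. Then $u\notin J_b$, so $b\in J_u$, and Lemma 2(c) gives $H_b[u]\cong H_u$. By (3), the sequence $\xi,u\xi,u^2\xi,\dots$ has a last nonzero term. This term lies in $H_b[u]$ and still satisfies (3). Replace $b$ by $u$, and $\xi$ by the corresponding element of $H_u$.

*Step 3: the contradiction.*

By Lemma 4, there are $x\in\mathfrak m$ with $b\in J_x$, and $\eta\in H_{bx}$ mapping to $\xi$. Since $\eta\ne0$, Lemma 2(b) gives $bx\notin D$. Multiplication by $x$ on $C_{bx}$ is the composite
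$$C_{bx}\twoheadrightarrow C_b\xrightarrow{\ x\ }C_{bx}.$$
Hence $x\eta$ is the image of $\xi$ under the injection $H_b\to H_{bx}$ of Lemma 2(c). It follows that $x\eta\ne0$ and, by (3), that a power of $x$ kills $\eta$. Since $bx\in J_{x^2}\setminus D$, this contradicts Lemma 5. ∎

### Sharpness

The following example is of the kind given in [C1] and [Z]. Let $W$ be a valuation domain with value group $\mathbb Q$. Its maximal ideal $\mathfrak n$ satisfies $\mathfrak n=\mathfrak n^2$, and it is $W$-flat, being a directed union of principal ideals. Choose $0\ne t\in\mathfrak n$, and put $A=W/t\mathfrak n$ and $\mathfrak m=\mathfrak n/t\mathfrak n$.

The ideals of $A$ are totally ordered, so every polynomial over $A$ is a scalar times a polynomial of content $A$. A product of two polynomials of content $A$ has content $A$, as one sees modulo $\mathfrak m$. Thus $A$ is a local Gaussian ring. In $A$ we have $t\neq0$ and $(0:t)=\mathfrak m$. So every nonunit is a zero divisor, and $A$ is a total ring of quotients.

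The module $\mathfrak m=\mathfrak n/t\mathfrak n^2\cong\mathfrak n\otimes_WA$ is $A$-flat. Hence
$$0\to\mathfrak m\to A\xrightarrow{\ t\ }A\to A/tA\to0$$
is a flat resolution. Since $t\mathfrak m=0$, it gives
$$\operatorname{Tor}_2^A(A/tA,A/tA)=\ker(\mathfrak m\to A/tA)=tA\ne0.$$
Therefore $\operatorname{fd}_A(A/tA)=2$. This completes the proof of the theorem. ∎

## 5. The Bazzoni–Glaz conjecture

Since the proof above assumes nothing from [DT], it also gives a short proof of the main result of that paper.

**Corollary** (Donadze–Thomas). *A Gaussian ring has weak global dimension $0$, $1$ or $\infty$.*

*Proof.* Valuation domains have weak global dimension at most one. So it suffices to show that a local Gaussian ring $A$ of finite weak global dimension is a valuation domain.

Let $a\in A$. By the theorem, $\operatorname{fd}(A/aA)\le2$, so $E=(0:a)$ is flat. Flatness gives $E[a]=(0:a)E$, that is, $E=E^2$. If $a\notin D$, then $E\subseteq D$, so $E=0$. Thus every element outside $D$ is regular. If there were a nonzero $a\in D$, we would have $(0:a)=D$, and hence $D=D^2=0$, which is absurd. So $D=0$, and $A$ is a valuation domain by Lemma 1. ∎
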